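\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\bR{\mathbb{R}}
\def\bD{\mathbb{D}}
\def\one{\mathbf{1}}

\begin{document}

\title{A short proof of intermittency for the\\
Hyperbolic Anderson Model with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan, Jolis and Quer-Sardanyons proved that the
one-dimensional wave equation with linear multiplicative Gaussian
noise, white in time and fractional in space with index
$H\in(\frac14,\frac12)$, has a unique Skorohod solution, and that this
solution is weakly intermittent. We give a short proof which requires
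no chaos kernels, Fourier estimates or hypercontractivity. The wave
kernel is a multiple of the indicator of an interval, and the squared
norm of a function cut off to an interval is a sum of two non-negative
terms. Bounding both terms gives existence and the upper moment bounds.
The first term alone gives exponential growth, and the second alone
shows that $H>\frac14$ is necessary. The bounds on the Lyapunov
exponents are explicit.
\end{abstract}

\section{Introduction}

In this article, we revisit the Hyperbolic Anderson Model
\begin{equation}
\left\{\begin{array}{rcl}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x) & = &
\displaystyle \frac{\partial^2 u}{\partial x^2}(t,x)
+\lambda u(t,x)\dot{X}(t,x), \quad t>0,\ x \in \bR, \\[2ex]
u(0,x) & = & \eta, \qquad
\displaystyle \frac{\partial u}{\partial t}(0,x)\ =\ 0, \quad x\in \bR,
\end{array}\right. \label{HAM}
\end{equation}
with non-zero real constants $\lambda$ and $\eta$. The noise is a
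centered Gaussian family, indexed by the test functions
$\varphi\in\cD(\bR_+\times\bR)$, such that
\[
E[X(\varphi)X(\psi)]=c_H\int_0^\infty\!\!\int_{\bR}
\cF\varphi(t,\cdot)(\xi)\,\overline{\cF\psi(t,\cdot)(\xi)}\,
|\xi|^{1-2H}\,d\xi\,dt=:\langle\varphi,\psi\rangle_{\cH}.
\]
Here $\cF f(\xi)=\int e^{-i\xi x}f(x)dx$ and
$c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. Unless stated otherwise,
$\frac14<H<\frac12$.

\smallskip

The growth of the moments is measured by the Lyapunov exponents
\[
\underline{\gamma}(p)=\liminf_{t\to\infty}\frac1t\inf_{x\in\bR}\log E|u(t,x)|^p,
\quad
\overline{\gamma}(p)=\limsup_{t\to\infty}\frac1t\sup_{x\in\bR}\log E|u(t,x)|^p.
\]
One calls $u$ {\it weakly intermittent} if $\underline{\gamma}(2)>0$ and
every $\overline{\gamma}(p)$, $p\geq2$, is finite. The main theorem of
Balan, Jolis and Quer-Sardanyons \cite[Theorem 5.1]{BJQ17} asserts
this property for the Skorohod solution of \eqref{HAM}. We prove it
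again in Theorem \ref{thm:main}. Along the way we recover the other
results announced in \cite{BJQ17}: existence and uniqueness, the moment
bound with its dependence on $p$ and $\lambda$, the agreement of the
It\^o and Skorohod solutions, and the necessity of $H>\frac14$.

\smallskip

The proof in \cite{BJQ17} expresses the variance of the $n$-th chaos of
$u(t,x)$ as an integral over $n$ times and $n$ frequencies. This
integral is bounded above by $2^{n-1}$ Dirichlet integrals, and below by
restricting it to frequencies of alternating signs. Stirling's formula,
estimates for the series $\sum x^n/(n!)^a$ and hypercontractivity finish
the argument. Song, Song and Xu \cite{SSX} extend this scheme to
fractional equations and to noises colored in time. Balan and Song
\cite{BS} compute $\overline{\gamma}(2)$ exactly, by taking Laplace
transforms of the same integrals and invoking a variational formula for
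the parabolic model. In the It\^o setting, the solution was constructed
on bounded time intervals in \cite{BJQ15}, using Picard iterations,
Fourier estimates and an extension of Gronwall's lemma. Nonlinear
coefficients are treated in \cite{LHW} through a decomposition of the
wave kernel.

\smallskip

We work in the space variable throughout. The starting point is that
the wave kernel is half the indicator of an interval, and that its
increment over a distance $h$ is carried by two intervals of length at
most $h$. Hence the only quantity to estimate is the norm of a function
cut off to an interval, for which there is an exact formula
(Lemma \ref{lem:interval}). It shows that the stochastic convolution is
a contraction in a weighted H\"older norm, for all times at once. The
same formula yields a renewal inequality for the second moment. The
method depends on the shape of the wave kernel, so unlike that of
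\cite{BJQ17} it does not apply as it stands to the heat equation.

\smallskip

Several ingredients are borrowed. Exponentially weighted norms and
renewal inequalities were used for space-time white noise by Foondun
and Khoshnevisan \cite{FK}, and for the wave equation in \cite{CJKS}.
Norms which also control spatial increments were introduced for the
present noise in \cite{BJQ15,HHLNT}, and the H\"older exponent $H$ of
the solution is known from \cite{BJQ16}. Lemma \ref{lem:interval} is the
familiar computation for extension by zero in a fractional Sobolev space
(compare \cite[Section 5]{DPV}); norms of indicators of intervals also
appear in the recent work \cite{LW} on local linearization. The moment
inequality \eqref{zakai} goes back to Zakai \cite{Zakai}, and our
uniqueness proof is a dual form of the usual induction on the order of
the chaos, as in \cite{BJQ17}. Our contribution is to show that the
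interval formula replaces all the kernel estimates.

\smallskip

Section \ref{sec:prelim} collects the standard facts that we use.
Section \ref{sec:solution} constructs the solution and bounds its
moments, and Section \ref{sec:inter} proves intermittency. A classical
lemma on stochastic integrals is proved in Appendix \ref{appendix}, so
that no result of \cite{BJQ17} is needed. We write $\|\cdot\|_p$ for the
norm of $L^p(\Omega)$.

\section{Preliminaries on the stochastic integral}
\label{sec:prelim}

In this section $0<H<\frac12$. Random fields are understood to be
jointly measurable, and are identified with their modifications. We
write $v(s)$ for $v(s,\cdot)$.

Let $C_H=H(1-2H)/2$. For a random function $f$ on $\bR$ and $p\geq2$,
define the seminorm $[f]_p$ by
\begin{equation}\label{seminorm}
[f]_p^2=C_H\int_{\bR}\int_{\bR}\|f(y)-f(z)\|_p^2\,|y-z|^{2H-2}\,dy\,dz.
\end{equation}
The same expression with $|\cdot|$ in place of $\|\cdot\|_p$ is denoted
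by $[f]^2$. The completion $\cH_0$ of $\cD(\bR)$ under $[\,\cdot\,]$ is
the homogeneous Sobolev space of order $\frac12-H$. It embeds
continuously in $L^{1/H}(\bR)$, and it contains every $f\in L^2(\bR)$
with $[f]<\infty$; see \cite[Theorems 6.5 and 2.4]{DPV}. By Plancherel's
theorem, $\|\varphi\|_{\cH}^2=\int_0^\infty[\varphi(s)]^2ds$; see
\cite[Proposition 3.4]{DPV}, and \cite[Section 2.3]{BJQ15} for the
constant. Thus $X$ extends to an isonormal process on
$\cH=L^2(\bR_+;\cH_0)$, and
\[
E\|v\|_{\cH}^2=\int_0^\infty[v(s)]_2^2\,ds,\qquad v\in L^2(\Omega;\cH).
\]
Since $\cH$ embeds continuously in $L^1_{\rm loc}$, the expectation of
an integrable $\cH$-valued variable can be computed pointwise in
$(s,y)$.

Let $\cF_t$ be the completed $\sigma$-field generated by the noise up to
time $t$, and let $\cG=\bigvee_t\cF_t$. The {\bf Skorohod integral}
$\delta$ is the adjoint of the Malliavin derivative $D$. It is a closed
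operator from ${\rm Dom}\,\delta\subset L^2(\Omega;\cH)$ to
$L^2(\Omega,\cG,P)$, characterized by
\begin{equation}\label{duality}
E[F\delta(v)]=E\langle DF,v\rangle_{\cH},\qquad F\in\bD^{1,2}.
\end{equation}
The monomials $F=X(h_1)\cdots X(h_n)$, with $n\geq0$ and $h_i\in\cH$,
span a dense subspace of $L^2(\Omega,\cG,P)$. They belong to
$\bD^{1,2}$, and $DF=\sum_iF_ih_i$, where $F_i$ is $F$ with its $i$-th
factor removed. These facts can be found in \cite[Chapter 1]{Nualart}.

The noise is also a cylindrical Wiener process on $\cH_0$. So each
adapted $v\in L^2(\Omega;\cH)$ has an {\bf It\^o integral}
$\int_0^tv\,dX$, which is a continuous martingale with quadratic
variation $\int_0^t[v(s)]^2ds$; see \cite[Chapter 4]{DZ}. This is the
integral used in \cite{BJQ15,BJQ17}. The following lemma is proved in
Appendix \ref{appendix}.

\begin{lemma}\label{lem:ito}
Let $v\in L^2(\Omega;\cH)$ be adapted. Then $v\in{\rm Dom}\,\delta$ and
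$\delta(v)=\int_0^\infty v\,dX$. Moreover, for $c\in\bR$ and $p\geq2$,
\begin{equation}\label{zakai}
\|c+\delta(v)\|_p^2\leq c^2+(p-1)\int_0^\infty[v(s)]_p^2\,ds,
\end{equation}
with equality when $p=2$.
\end{lemma}

\section{The solution and its moments}
\label{sec:solution}

In this section, we solve \eqref{HAM} by a contraction argument and show
that the range of $H$ is optimal. The wave kernel with apex $(t,x)$ is
\[
G_{t,x}(s,y)=\tfrac12\one_{\{|x-y|<t-s\}},\qquad s\geq0,\ y\in\bR.
\]

\begin{definition}
{\rm A random field $u$, not assumed to be adapted, is a {\bf Skorohod
solution} of \eqref{HAM} if, for all $t\geq0$ and $x\in\bR$, we have
$G_{t,x}u\in{\rm Dom}\,\delta$ and
\[
u(t,x)=\eta+\lambda\,\delta(G_{t,x}u)\quad\mbox{in } L^2(\Omega).
\]
An {\bf It\^o solution} is an adapted field which satisfies this
equation with the It\^o integral in place of $\delta$.}
\end{definition}

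At time $s=t-r$, where $0<r\leq t$, we have
\begin{equation}\label{cone}
G_{t,x}(s)=\tfrac12\one_I,\qquad
G_{t,x}(s)-G_{t,x'}(s)=\tfrac12(\one_J-\one_{J'}),
\end{equation}
where $I$ is an interval of length $2r$, and $J,J'$ are disjoint
intervals of length $\min(|x-x'|,2r)$. All our estimates come from
\eqref{cone} and the next formula.

\begin{lemma}\label{lem:interval}
Let $0<H<\frac12$ and let $I$ be an interval of length $\ell<\infty$.
There is a function $w_I\geq0$ with $\int_Iw_I(y)dy=\ell^{2H}$ such
that, for every random function $f$ and every $p\geq 2$,
\begin{equation}\label{key}
[\one_If]_p^2=\int_I\|f(y)\|_p^2\,w_I(y)\,dy
+C_H\int_I\int_I\frac{\|f(y)-f(z)\|_p^2}{|y-z|^{2-2H}}\,dy\,dz.
\end{equation}
In particular, $[\one_I]^2=\ell^{2H}$.
\end{lemma}

\begin{proof}
In \eqref{seminorm}, separate the pairs $(y,z)$ with exactly one point
in $I$ from those with both points in $I$. If $a<b$ are the endpoints of
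$I$, this gives \eqref{key} with
\[
w_I(y)=2C_H\int_{I^c}|y-z|^{2H-2}dz=H\big((y-a)^{2H-1}+(b-y)^{2H-1}\big).
\]
The integral of this function over $I$ is $\ell^{2H}$.
\end{proof}

Fix $p\geq2$ and $\beta>0$. For a random field $v$, let $N(v)$ be the
least $N\in[0,\infty]$ such that, for all $s\geq0$ and $y,z\in\bR$,
\[
\|v(s,y)\|_p^2\leq N^2e^{\beta s},\qquad
\|v(s,y)-v(s,z)\|_p^2\leq N^2e^{\beta s}(\beta|y-z|)^{2H}.
\]
The adapted fields with $N(v)<\infty$ form a Banach space
$\cX_{p,\beta}$ with norm $N$. Put
\[
Tv(t,x)=\lambda\,\delta(G_{t,x}v),\qquad
\beta_p=\left(\frac{(p-1)\lambda^2}{4H-1}\right)^{\frac1{2H+1}},\qquad
q=\left(\frac{\beta_p}{\beta}\right)^{2H+1}.
\]

\begin{proposition}\label{prop:contraction}
The operator $T$ maps $\cX_{p,\beta}$ into itself, with norm at most
$\sqrt q$. Moreover, for $v\in\cX_{p,\beta}$ and $c\in\bR$,
\begin{equation}\label{with-c}
\|c+Tv(t,x)\|_p^2\leq c^2+qN(v)^2e^{\beta t}.
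\end{equation}
\end{proposition}

\begin{proof}
By homogeneity, we may take $N(v)=1$. Since $H>\frac14$,
\[
\kappa:=C_H\int_0^1\!\!\int_0^1|y-z|^{4H-2}dy\,dz=\frac{1-2H}{4(4H-1)}<\infty.
\]
Let $\phi(\rho)=e^{-\rho}\big(1+\kappa(2\rho)^{2H}\big)$. For
$0<r\leq t$ and any interval $I$ of length $\ell\leq2r$, formula
\eqref{key} gives
\begin{equation}\label{one-interval}
[\one_Iv(t-r)]_p^2\leq
e^{\beta(t-r)}\big(\ell^{2H}+\kappa\beta^{2H}\ell^{4H}\big)
\leq \ell^{2H}e^{\beta t}\phi(\beta r).
\end{equation}
In particular, the adapted field $G_{t,x}v$ belongs to
$L^2(\Omega;\cH)$, and $Tv$ is well defined and adapted by
Lemma \ref{lem:ito}.\footnote{It also has a jointly measurable
modification. By Tonelli's theorem,
$(t,x)\mapsto E\|G_{t,x}v-g\|_{\cH}^2$ is Borel for each $g$ in the
separable space $L^2(\Omega,\cG,P;\cH)$. By the It\^o isometry,
$(t,x)\mapsto Tv(t,x)$ is then a Borel map into $L^2(\Omega,\cG,P)$.
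Approximate it uniformly within $2^{-n}$ by countably valued Borel maps,
and take the almost sure limit.}

We apply \eqref{zakai}, and bound the integrand by using
\eqref{one-interval} for the intervals in \eqref{cone}. For the
increment, we first use the triangle inequality for $[\,\cdot\,]_p$.
After the substitution $\rho=\beta r$, and with
$A=(p-1)\lambda^2\beta^{-2H-1}e^{\beta t}$, we obtain
\begin{align*}
\|c+Tv(t,x)\|_p^2&\leq c^2+A\int_0^\infty\tfrac14(2\rho)^{2H}\phi(\rho)\,d\rho,\\
\|Tv(t,x)-Tv(t,x')\|_p^2&\leq A\,(\beta|x-x'|)^{2H}\int_0^\infty\phi(\rho)\,d\rho.
\end{align*}
As $2H<1$, Jensen's inequality gives
$\int_0^\infty e^{-\rho}(2\rho)^{2H}d\rho\leq2$ and
$\int_0^\infty e^{-\rho}(2\rho)^{4H}d\rho\leq8$. So both integrals in
the display are at most $1+2\kappa\leq1/(4H-1)$. Since
$A/(4H-1)=qe^{\beta t}$, both assertions follow.
\end{proof}

We can now prove the main result of this section. Its bound
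\eqref{moment} implies that of \cite[Theorem 3.4]{BJQ17}, namely
\[
E|u(t,x)|^p\leq|\eta|^pC_1\exp\big(C_2|\lambda|^{2/(2H+1)}p^{(2H+2)/(2H+1)}t\big),
\]
with $C_1=1$ and $C_2=8(4H-1)^{-1/(2H+1)}$.

\begin{theorem}\label{thm:existence}
There is exactly one Skorohod solution $u$ of \eqref{HAM}, and it is
also the only It\^o solution. For every $p\geq2$, it belongs to
$\cX_{p,\beta}$ for all $\beta>\beta_p$, and
\begin{equation}\label{moment}
E|u(t,x)|^p\leq|\eta|^p\exp(8p\beta_pt),\qquad t\geq0,\ x\in\bR.
\end{equation}
\end{theorem}

\begin{proof}
{\em Existence.} If $\beta>\beta_p$, then $q<1$. By
Proposition \ref{prop:contraction}, the series $u=\sum_{n\geq0}T^n\eta$
converges in $\cX_{p,\beta}$, and
\[
u=\eta+Tu,\qquad N(u)\leq|\eta|/(1-\sqrt q).
\]
The terms of the series do not depend on $p$ or $\beta$, so neither
does $u$.

\smallskip

{\em Moment bound.} Fix $t>0$, and put $\theta=\beta_pt$ and
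$\beta=4\beta_p+1/t$. Then $q\leq\beta_p/\beta\leq\min(\frac14,\theta)$,
so that $N(u)\leq2|\eta|$. By \eqref{with-c},
\[
\|u(t,x)\|_p^2\leq\eta^2\big(1+4\theta e^{4\theta+1}\big)
\leq\eta^2e^{4\theta}(1+4e\theta)\leq\eta^2e^{16\theta},
\]
which is \eqref{moment}.

\smallskip

{\em Uniqueness.} The difference $v$ of two Skorohod solutions satisfies
$v(t,x)=\lambda\delta(G_{t,x}v)$. For a monomial
$F=X(h_1)\cdots X(h_n)$, relation \eqref{duality} gives
\[
E[Fv(t,x)]=\lambda\sum_{i=1}^n\big\langle h_i,\,G_{t,x}\,E[F_iv]\big\rangle_{\cH}.
\]
The sum is empty for $n=0$, and each $F_i$ has degree $n-1$. By
induction on $n$, we get $E[Fv(t,x)]=0$ for all monomials $F$ and all
$(t,x)$. Hence $v(t,x)=0$ a.s.

Finally, by Lemma \ref{lem:ito}, the It\^o solutions are exactly the
adapted Skorohod solutions, and $u$ is adapted.
\end{proof}

The second term of \eqref{key} explains the restriction on $H$.

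\begin{proposition}\label{prop:optimal}
If $0<H\leq\frac14$, then \eqref{HAM} has no Skorohod solution.
\end{proposition}

\begin{proof}
Suppose that $u$ is a solution. Let $0<|y-z|\leq s$ and
$g=G_{s,y}-G_{s,z}$. Since $u$ has constant mean $\eta$, relation
\eqref{duality} gives
\[
E\big[X(g)\big(u(s,y)-u(s,z)\big)\big]=\lambda E\langle g,gu\rangle_{\cH}
=\lambda\eta\|g\|_{\cH}^2.
\]
Taking the positive part of a function does not increase $[\,\cdot\,]$.
So \eqref{cone} shows that $[g(s-r)]^2\geq\frac14|y-z|^{2H}$ for
$s/2\leq r\leq s$. By the Cauchy--Schwarz inequality,
\[
\|u(s,y)-u(s,z)\|_2^2\geq\lambda^2\eta^2\|g\|_{\cH}^2
\geq\tfrac18\lambda^2\eta^2s\,|y-z|^{2H}.
\]
As $4H-2\leq-1$, the double integral in \eqref{key}, with $f=u(s)$ and
$p=2$, diverges for every $s>0$ and every interval of positive length.
Thus $E\|G_{t,x}u\|_{\cH}^2=\infty$ for $t>0$, which contradicts
$G_{t,x}u\in{\rm Dom}\,\delta$.
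\end{proof}

\section{Intermittency}
\label{sec:inter}

In this section, we obtain exponential growth from the first term of
\eqref{key}. Let
\[
\gamma_*=\big(2^{2H-2}\,\Gamma(2H+1)\,\lambda^2\big)^{\frac1{2H+1}}.
\]

\begin{theorem}\label{thm:main}
For $\frac14<H<\frac12$, the solution of \eqref{HAM} is weakly
intermittent. More precisely,
\[
\underline{\gamma}(2)\geq\gamma_*>0\qquad\mbox{and}\qquad
\overline{\gamma}(p)\leq\frac p2\left(\frac{(p-1)\lambda^2}{4H-1}\right)^{\frac1{2H+1}}
\quad\mbox{for all }p\geq2.
\]
\end{theorem}

\begin{proof}
The upper bound holds because $u\in\cX_{p,\beta}$ for every
$\beta>\beta_p$.

For the lower bound, let $\psi(t)=\inf_xE|u(t,x)|^2$. This function is
Borel, since $u$ is $L^2(\Omega)$-continuous in $x$. The equality case
of \eqref{zakai} reads
\[
E|u(t,x)|^2=\eta^2+\frac{\lambda^2}4\int_0^t
\big[\one_{(x-r,x+r)}u(t-r)\big]_2^2\,dr.
\]
Keeping only the first term of \eqref{key}, we obtain
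\begin{equation}\label{renewal}
\psi(t)\geq\eta^2+\int_0^tk(r)\psi(t-r)\,dr,\qquad
k(r)=\frac{\lambda^2}4(2r)^{2H}.
\end{equation}
Let $0<\gamma<\gamma_*$. Since
$\int_0^\infty e^{-\gamma r}k(r)dr=(\gamma_*/\gamma)^{2H+1}>1$, there is
an $R<\infty$ with $\int_0^Re^{-\gamma r}k(r)dr=1$. Fix $S>R$, and let
$m$ be the infimum of $e^{-\gamma t}\psi(t)$ over $[0,S]$, which is
finite. By \eqref{renewal},
\[
e^{-\gamma t}\psi(t)\geq
\begin{cases}
\eta^2e^{-\gamma R} & \mbox{if } 0\leq t\leq R,\\
\eta^2e^{-\gamma S}+m & \mbox{if } R<t\leq S.
\end{cases}
\]
The second bound is strictly larger than $m$, so
$m\geq\eta^2e^{-\gamma R}$. Since $S$ is arbitrary,
$\psi(t)\geq\eta^2e^{\gamma(t-R)}$ for all $t\geq0$. Therefore
$\underline{\gamma}(2)\geq\gamma$, and it remains to let
$\gamma\uparrow\gamma_*$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:ito}}
\label{appendix}

Both parts follow the classical arguments for Brownian motion; see
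\cite[Section 1.3]{Nualart} and \cite{Zakai}.

\smallskip

{\em Step 1. The two integrals agree.} Let $h=\one_{(a,b]}\varphi$ with
$\varphi\in\cH_0$. Let $Y=f(X(h_1),\ldots,X(h_n))$, where
$f\in C_b^\infty(\bR^n)$ and each $h_i$ vanishes after time $a$. Then
$\langle DY,h\rangle_{\cH}=0$, and Gaussian integration by parts gives
\[
\delta(Yh)=YX(h)-\langle DY,h\rangle_{\cH}=YX(h),
\]
which is the It\^o integral of $Yh$. Such variables $Y$ are dense in
$L^2(\Omega,\cF_a,P)$. Hence the processes $Yh$ span a dense subspace of
the adapted elements of $L^2(\Omega;\cH)$. The It\^o integral is an
isometry and $\delta$ is closed, so the first assertion follows. The
isometry also gives equality in \eqref{zakai} for $p=2$.

\smallskip

{\em Step 2. The moment inequality.} Let $M$ be the martingale
$c+\int_0^tv\,dX$, stopped when its modulus first reaches a level
$L>|c|$, and let $m(t)=E|M_t|^p$. By It\^o's formula, $m$ is locally
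absolutely continuous. The inequalities of H\"older and Minkowski then
give, for almost every $t$,
\[
m'(t)\leq\frac{p(p-1)}2\,E\big(|M_t|^{p-2}[v(t)]^2\big)
\leq\frac{p(p-1)}2\,m(t)^{1-2/p}\,[v(t)]_p^2.
\]
So for $\varepsilon>0$, the derivative of $(m+\varepsilon)^{2/p}$ is at
most $(p-1)[v(t)]_p^2$. Integrating and letting
$\varepsilon\downarrow0$, we get
\[
\|M_t\|_p^2\leq c^2+(p-1)\int_0^t[v(s)]_p^2\,ds.
\]
Fatou's lemma, as $L\to\infty$ and then $t\to\infty$, yields
\eqref{zakai}. \qed

\begin{thebibliography}{99}

\bibitem{BJQ15} Balan, R. M., Jolis, M. and Quer-Sardanyons, L. (2015).
SPDEs with affine multiplicative fractional noise in space with index
$\frac14<H<\frac12$. {\em Electron. J. Probab.} {\bf 20}, no.~54.
arXiv:1407.4080.

\bibitem{BJQ16} Balan, R. M., Jolis, M. and Quer-Sardanyons, L. (2016).
SPDEs with rough noise in space: H\"older continuity of the solution.
{\em Statist. Probab. Lett.} {\bf 119}, 310--316.

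\bibitem{BJQ17} Balan, R. M., Jolis, M. and Quer-Sardanyons, L. (2017).
Intermittency for the Hyperbolic Anderson Model with rough noise in
space. {\em Stochastic Process. Appl.} {\bf 127}, 2316--2338. Theorem
numbers refer to arXiv:1605.00024.

\bibitem{BS} Balan, R. M. and Song, J. (2019). Second order Lyapunov
exponents for parabolic and hyperbolic Anderson models.
{\em Bernoulli} {\bf 25}, 3069--3089.

\bibitem{CJKS} Conus, D., Joseph, M., Khoshnevisan, D. and Shiu, S.-Y.
(2013). Intermittency and chaos for a nonlinear stochastic wave equation
in dimension 1. In {\em Malliavin Calculus and Stochastic Analysis},
Springer, 251--279. arXiv:1112.1909.

\bibitem{DZ} Da Prato, G. and Zabczyk, J. (1992). {\em Stochastic
Equations in Infinite Dimensions}. Cambridge University Press.

\bibitem{DPV} Di Nezza, E., Palatucci, G. and Valdinoci, E. (2012).
Hitchhiker's guide to the fractional Sobolev spaces.
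{\em Bull. Sci. Math.} {\bf 136}, 521--573.

\bibitem{FK} Foondun, M. and Khoshnevisan, D. (2009). Intermittence and
nonlinear parabolic stochastic partial differential equations.
{\em Electron. J. Probab.} {\bf 14}, 548--568.

\bibitem{HHLNT} Hu, Y., Huang, J., L\^e, K., Nualart, D. and Tindel, S.
(2017). Stochastic heat equation with rough dependence in space.
{\em Ann. Probab.} {\bf 45}, 4561--4616.

\bibitem{LW} Li, R. and Wang, R. (2026). Bi-parameter local
linearization for the stochastic wave equation with rough noise.
Preprint, arXiv:2609.34066.

\bibitem{LHW} Liu, S., Hu, Y. and Wang, X. (2022). Nonlinear stochastic
wave equation driven by rough noise. {\em J. Differential Equations}
{\bf 331}, 99--161.

\bibitem{Nualart} Nualart, D. (2006). {\em The Malliavin Calculus and
Related Topics}. Second edition. Springer.

\bibitem{SSX} Song, J., Song, X. and Xu, F. (2020). Fractional
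stochastic wave equation driven by a Gaussian noise rough in space.
{\em Bernoulli} {\bf 26}, 2699--2726.

\bibitem{Zakai} Zakai, M. (1967). Some moment inequalities for
stochastic integrals and for solutions of stochastic differential
equations. {\em Israel J. Math.} {\bf 5}, 170--176.

\end{thebibliography}

\end{document}
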